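\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathcal{C}}

\title{Non-variational competitive elliptic systems\\ via Schauder's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Clapp and Szulkin: a subcritical elliptic system with competitive coupling of lower order has a nonnegative solution with no trivial component. We let the boundary values be unknown constants, apply Schauder's theorem to an explicit map, and show by a scalar blow-up argument that the constants vanish.
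\end{abstract}

\section{Introduction and statement of results} \label{sec:intro}

This note is concerned with the Dirichlet problem
\begin{equation} \label{eq:system}
\begin{cases}
-\Delta u_i = f_i(u) := \mu_i u_i^p + \sum\limits_{j\neq i}\lambda_{ij}u_i^{\alpha_{ij}}u_j^{\beta_{ij}} \quad\text{in } \Omega, \\
u_i\in H^1_0(\Omega), \quad u_i\ge 0,\quad u_i\not\equiv 0, \qquad i=1,\ldots,\ell.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\rn$ is a bounded domain with smooth boundary, $N\ge2$, the exponent $p>1$ satisfies $(N-2)p<N+2$, and
\[
\mu_i>0,\qquad \lambda_{ij}<0,\qquad \alpha_{ij},\beta_{ij}>0,\qquad \alpha_{ij}+\beta_{ij}<p \qquad (j\ne i).
\]
One may think of $u_1,\ldots,u_\ell$ as the equilibrium densities of populations, each of which reinforces itself and inhibits the others. No symmetry is required of the coupling, so in general there is no energy functional.

Setting all components but one equal to zero reduces the equations to a single one, which is easy to solve. The difficulty is to find a \emph{fully nontrivial} solution, that is, one with $u_i\not\equiv0$ for every $i$. Clapp and Szulkin \cite{cs} did this by constructing a manifold of Nehari type and deforming \eqref{eq:system} into an uncoupled system. They pass to Galerkin approximations and compute a Brouwer degree as the Euler characteristic of a sublevel set of the uncoupled energy, which they prove to be contractible. The a priori bounds needed for the deformation come from the Liouville theorems of Gidas and Spruck. A related scheme gives normalized solutions in \cite{cs2}.

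Our purpose is to give a simpler proof of their result \cite[Theorem 1.1]{cs}, of which we know no other proof in the literature.

\begin{theorem}[Clapp--Szulkin] \label{mainthm}
Under the assumptions above, there exists a solution to \eqref{eq:system}.
\end{theorem}

We use Schauder's fixed point theorem, linear elliptic theory, and the same two scalar Liouville theorems as \cite{cs}. No manifold, energy functional, approximation, homotopy or degree is needed. The idea is to relax the boundary condition and to study
\begin{equation} \label{eq:relaxed}
\begin{cases}
-\Delta u_i = f_i(u),\quad u_i\ge0 & \text{in } \Omega, \\
u_i=\tau_i & \text{on } \partial\Omega, \qquad i=1,\ldots,\ell,
\end{cases}
\end{equation}
where the constants $\tau_i\ge0$ are among the unknowns. This freedom allows us to place the maximum of each $u_i$ in a given interval $[r,R]$ with $r>0$, so full nontriviality is automatic. The solution we obtain has $\tau_i=0$ unless $\max u_i=R$. For large $R$ the latter possibility is excluded by the following estimate for a single function. Here and below, maxima of functions are taken over $\ol\Omega$.

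\begin{lemma} \label{bound}
Given $\mu>0$, there exists $\eps>0$ with the following property. If $u\in\cC^2(\Omega)\cap\cC(\ol\Omega)$ is nonnegative, is constant on $\partial\Omega$, and satisfies
\[
|\Delta u+\mu u^p|\le\eps(\max u)^p\quad\text{in }\Omega,
\]
then $\max u<1/\eps$.
\end{lemma}

The proof is the blow-up argument of Gidas and Spruck \cite{gs}, which is applied to systems in \cite{dFY} and in \cite[Appendix A]{cs}. The nonzero boundary value adds one short step.

The fixed point argument also has predecessors. Combining a priori bounds with Krasnosel'ski\u{\i}'s theorem on cone expansions is a classical way to solve one superlinear equation, see \cite{dln}. Precup \cite{p} gave a version of that theorem which localizes each component separately, and Proposition \ref{mainprop} below is a statement of this kind. The reflection which turns an expansion into a compression, and so makes Schauder's theorem applicable, is borrowed from Kwong \cite{k}; see also \cite{f}. Infante, Mascali and Rodr\'iguez-L\'opez \cite{imr} add constants to the Green operator in order to check componentwise compression conditions for Poisson systems. What we contribute is the explicit map \eqref{eq:T}, and the observation that for \eqref{eq:system} a single blow-up argument disposes of all its unwanted fixed points.

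Section \ref{sec:relaxed} solves \eqref{eq:relaxed}, and Section \ref{sec:main} deduces Theorem \ref{mainthm}. Appendix \ref{sec:appendix} contains the complete proof of Lemma \ref{bound}.

\section{A system with constant boundary values} \label{sec:relaxed}

Since $\alpha_{ij}>0$ and $\lambda_{ij}<0$, for $s\in[0,\infty)^\ell$ we have
\begin{equation} \label{eq:f}
f_i(s)\le\mu_is_i^p,\qquad\text{and}\qquad f_i(s)=0\ \text{ if } s_i=0.
\end{equation}
For $h\in\cC(\ol\Omega)$ let $Gh$ be the solution $w\in H^1_0(\Omega)$ of $-\Delta w=h$. The linear operator $G$ preserves order, and it is bounded from $\cC(\ol\Omega)$ into $W^{2,q}(\Omega)\subset\cC^1(\ol\Omega)$ for $N<q<\infty$ \cite[Theorem 9.15 and Lemma 9.17]{gt}. In particular, it is compact on $\cC(\ol\Omega)$. As $p>1$, we can fix $r>0$ such that
\begin{equation} \label{eq:r}
\mu_ir^p\max G1\le r\qquad\text{for all } i.
\end{equation}

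\begin{proposition} \label{mainprop}
For every $R>r$ there exist functions $u_i\in\cC^2(\Omega)\cap\cC^1(\ol\Omega)$ and constants $\tau_i\ge0$ which solve \eqref{eq:relaxed} and satisfy, for each $i$,
\begin{itemize}
\item[$(i)$] $r\le\max u_i\le R$,
\item[$(ii)$] $\tau_i=0$ if $\max u_i<R$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\pi(t):=\min\{R,\max\{r,t\}\}$ and $t^+:=\max\{t,0\}$. On the closed convex set
\[
K:=\{u\in\cC(\ol\Omega)^\ell: 0\le u_i\le R\text{ for all } i\}
\]
we define $T=(T_1,\ldots,T_\ell)$ by
\begin{equation} \label{eq:T}
T_i(u):=(w_i+\tau_i)^+,
\end{equation}
where the function $w_i$ and the number $\tau_i$ are given by
\[
w_i:=Gf_i(u),\qquad \tau_i:=\pi(2\max u_i-\max w_i)-\max w_i.
\]
Then
\begin{equation} \label{eq:max}
\max T_i(u)=\max w_i+\tau_i=\pi(2\max u_i-\max w_i)\in[r,R],
\end{equation}
so $T(K)\subset K$. Both $w_i$ and $\tau_i$ depend continuously on $u\in K$. The former stays in a compact subset of $\cC(\ol\Omega)$ and the latter in a bounded interval. Hence $T$ is continuous and $T(K)$ is relatively compact. By Schauder's theorem \cite[Corollary 11.2]{gt}, $T$ has a fixed point $u$.

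Put $m_i:=\max u_i$. From \eqref{eq:max} we obtain $(i)$, as well as $\max w_i=m_i-\tau_i$, and therefore
\[
m_i=\pi(m_i+\tau_i).
\]
Thus $\tau_i>0$ forces $m_i=R$, and $\tau_i<0$ forces $m_i=r$. But if $m_i=r$, then \eqref{eq:f} and \eqref{eq:r} give $w_i\le\mu_ir^p\,G1\le r$, so that $\tau_i=r-\max w_i\ge0$. Hence $\tau_i\ge0$ in all cases, and $(ii)$ holds.

It remains to remove the positive part in \eqref{eq:T}. As $w_i+\tau_i=\tau_i\ge0$ on $\partial\Omega$, the set $D:=\{w_i+\tau_i<0\}$ is an open subset of $\Omega$, and $w_i+\tau_i=0$ on $\partial D$. In $D$ we have $u_i=0$, so $f_i(u)=0$ by \eqref{eq:f} and $w_i+\tau_i$ is harmonic. By the maximum principle, $D$ is empty. Therefore
\[
u_i=Gf_i(u)+\tau_i\in\cC^1(\ol\Omega),
\]
and \eqref{eq:relaxed} holds. Finally, $f_i(u)$ is H\"older continuous, so $u_i\in\cC^2(\Omega)$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}} \label{sec:main}

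\begin{proof}[Proof of Theorem \ref{mainthm}]
Lemma \ref{bound} remains true when $\eps$ is decreased, so one $\eps$ serves for all of $\mu_1,\ldots,\mu_\ell$. Since $\alpha_{ij}+\beta_{ij}<p$, there exists $R>\max\{r,1/\eps\}$ such that
\begin{equation} \label{eq:R}
\sum_{j\ne i}|\lambda_{ij}|R^{\alpha_{ij}+\beta_{ij}}\le\eps R^p\qquad\text{for all } i.
\end{equation}
Take $u_i$ and $\tau_i$ from Proposition \ref{mainprop}. All components have values in $[0,R]$, so \eqref{eq:R} yields
\[
|\Delta u_i+\mu_iu_i^p|\le\eps R^p\quad\text{in }\Omega.
\]
If $\max u_i=R$ for some $i$, then Lemma \ref{bound} gives $R<1/\eps$, contrary to the choice of $R$. Hence $r\le\max u_i<R$ and $\tau_i=0$ for every $i$. Thus $u_i\not\equiv0$, $u_i\in H^1_0(\Omega)$, and $u$ solves \eqref{eq:system}.
\end{proof}

\begin{remark}
The hypothesis $\alpha_{ij}+\beta_{ij}<p$ entered only through \eqref{eq:R}, and $\eps$ does not depend on the coupling. So the same proof works for $\alpha_{ij}+\beta_{ij}\le p$, provided that for each $i$ the sum of $|\lambda_{ij}|$ over those $j$ for which equality holds is less than $\eps$.
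\end{remark}

\appendix
\section{Appendix} \label{sec:appendix}

The proof of Lemma \ref{bound} rests on the Liouville theorems of Gidas and Spruck, see \cite{gs0} and \cite[Theorems 1.2 and 1.3]{gs}. An account which includes $N=2$ is in \cite[Section 8]{qs}.

\begin{theorem}[Gidas--Spruck] \label{liouville}
Let $p>1$, $(N-2)p<N+2$, and let $H$ be either $\rn$ or an open half-space in $\rn$. If $v\in\cC^2(H)\cap\cC(\ol H)$ is bounded and nonnegative, $-\Delta v=v^p$ in $H$, and $v=0$ on $\partial H$, then $v\equiv0$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{bound}]
If the lemma is false, then for each $n$ there is a counterexample $u_n$ with $\eps=1/n$. Let $M_n:=\max u_n=u_n(x_n)\ge n$, where $x_n\in\ol\Omega$, and set
\[
\vr_n:=(\mu M_n^{p-1})^{-1/2},\qquad \Omega_n:=\frac{\Omega-x_n}{\vr_n},\qquad v_n(y):=\frac{u_n(x_n+\vr_ny)}{M_n}.
\]
The function $v_n$ equals a constant $c_n$ on $\partial\Omega_n$, and we extend it to $\rn$ by this constant. Then $\vr_n\to0$ and
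\begin{equation} \label{eq:vn}
0\le v_n\le1=v_n(0),\qquad |\Delta v_n+v_n^p|\le\frac1{\mu n}\quad\text{in }\Omega_n.
\end{equation}

We first check that the $v_n$ are uniformly Lipschitz for large $n$. For such $n$ we have $|\Delta v_n|\le2$ in $\Omega_n$ and, because $\partial\Omega$ is smooth and $\vr_n\to0$, each point of $\partial\Omega_n$ is touched by a unit ball $B_1(z)$ disjoint from $\Omega_n$. Let $b$ be the radial solution of
\[
-\Delta b=2\ \text{ for } 1<|y|<2,\qquad b=0\ \text{ for } |y|=1,\qquad b=1\ \text{ for } |y|=2.
\]
It satisfies $0\le b(y)\le C(|y|-1)$ for some $C=C(N)\ge1$, and the maximum principle gives $|v_n-c_n|\le b(\,\cdot-z)$ in $\Omega_n\cap B_2(z)$. Given $y\in\Omega_n$, we use the ball which touches $\partial\Omega_n$ at a point nearest to $y$, together with the bound $|v_n-c_n|\le1$, and obtain
\[
|v_n(y)-c_n|\le Cd_n(y),\qquad\text{where } d_n(y):=\min\{1,\operatorname{dist}(y,\partial\Omega_n)\}.
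\]
In particular, $|v_n-c_n|\le2Cd_n(y)$ in the ball $B$ with center $y$ and radius $d_n(y)$. The interior gradient estimate \cite[Theorem 3.9]{gt} now gives
\[
|\nabla v_n(y)|\le C'\Big(\frac{\sup_B|v_n-c_n|}{d_n(y)}+d_n(y)\sup_B|\Delta v_n|\Big)\le C'(2C+2)
\]
with $C'=C'(N)$. As $v_n$ is continuous in $\rn$ and constant outside $\Omega_n$, this number is a Lipschitz constant for $v_n$ in $\rn$.

Along a subsequence, then, $x_n\to x_0$, $c_n\to c\in[0,1]$, and $v_n\to v$ locally uniformly in $\rn$, where $v$ is Lipschitz and $0\le v\le1=v(0)$. Suppose $H$ is an open set each compact subset of which lies in $\Omega_n$ for large $n$. By \eqref{eq:vn},
\begin{equation} \label{eq:limit}
-\Delta v=v^p\quad\text{in } H
\end{equation}
in the sense of distributions, and $v\in\cC^2(H)$ because $v^p$ is Lipschitz. After extracting a further subsequence, one of the following occurs.

\medskip

\noindent\emph{Case 1.} $\operatorname{dist}(0,\partial\Omega_n)\to\infty$.\\
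Then \eqref{eq:limit} holds with $H=\rn$, and $v(0)=1$ contradicts Theorem \ref{liouville}.

\medskip

\noindent\emph{Case 2.} $\operatorname{dist}(0,\partial\Omega_n)\to a<\infty$.\\
Then $x_0\in\partial\Omega$. Let $\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is of class $\cC^1$ near $x_0$, and $\nu:=\nabla\delta(x_0)$ is a unit vector. By the mean value theorem,
\[
\vr_n^{-1}\delta(x_n+\vr_ny)\to a+\nu\cdot y\qquad\text{locally uniformly in } y\in\rn,
\]
and the left-hand side is positive exactly when $y\in\Omega_n$. So \eqref{eq:limit} holds in the half-space $H:=\{y: a+\nu\cdot y>0\}$, while $v=c$ outside $\ol H$ and, by continuity, on $\partial H$.

We claim that $c=0$. The continuous function $\varphi:=(c-v)^+$ is subharmonic in $H$, nonnegative, and zero outside $H$. Hence it is subharmonic in $\rn$. Averaging over $B_t(y)$ and letting $t\to\infty$, we get $\varphi(y)\le\frac12\sup\varphi$ for every $y$. As $\varphi$ is bounded, $\varphi\equiv0$. Thus $v\ge c$, and $-\Delta v\ge c^p$ in $H$. In any ball $B_t(z)\subset H$ the maximum principle now gives
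\[
v(y)\ge\frac{c^p}{2N}\,(t^2-|y-z|^2),
\]
whence $c^pt^2\le2Nv(z)\le2N$. Since $H$ contains arbitrarily large balls, the claim follows.

Theorem \ref{liouville} now shows that $v=0$ in $H$. So $v$ vanishes in all of $\rn$, which again contradicts $v(0)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cs} M. Clapp and A. Szulkin, Non-variational weakly coupled elliptic systems, arXiv:2105.01493.

\bibitem{cs2} M. Clapp and A. Szulkin, Normalized solutions to a non-variational Schr\"odinger system, arXiv:2201.09705.

\bibitem{dln} D.G. de Figueiredo, P.-L. Lions and R.D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, J. Math. Pures Appl. 61 (1982), 41--63.

\bibitem{dFY} D.G. de Figueiredo and J. Yang, A priori bounds for positive solutions of a non-variational elliptic system, Comm. Partial Differential Equations 26 (2001), 2305--2321.

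\bibitem{f} G. Feltrin, A note on a fixed point theorem on topological cylinders, arXiv:1503.07844.

\bibitem{gs0} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{gs} B. Gidas and J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{gt} D. Gilbarg and N.S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, Berlin, 1983.

\bibitem{imr} G. Infante, G. Mascali and J. Rodr\'iguez-L\'opez, An existence result in annular regions times conical shells and its application to nonlinear Poisson systems, arXiv:2411.08713.

\bibitem{k} M.K. Kwong, On Krasnoselskii's cone fixed point theorem, Fixed Point Theory Appl. 2008, Article ID 164537, 18 pp.

\bibitem{p} R. Precup, A vector version of Krasnosel'ski\u{\i}'s fixed point theorem in cones and positive periodic solutions of nonlinear systems, J. Fixed Point Theory Appl. 2 (2007), 141--151.

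\bibitem{qs} P. Quittner and Ph. Souplet, Superlinear Parabolic Problems. Blow-up, Global Existence and Steady States, Birkh\"auser, Basel, 2007.

\end{thebibliography}

\end{document}
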